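\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Xb}{\overline X}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prob}{Prob}

\title{A short proof of the Kapovich--Leeb compactification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapovich and Leeb proved that an Anosov subgroup acts properly discontinuously and cocompactly on the regular Finsler compactification of the symmetric space, once a balanced thickening of its limit set is removed. We give a short proof of the full theorem. Proper discontinuity comes from a zero--one law for measures on the flag manifold. Cocompactness comes from choosing a longest element in a finite subset of the group, and needs neither algebraic topology nor expansion estimates. The same argument answers the question of Ha\"issinsky and Tukia on convergence actions of hyperbolic groups, with no hypothesis on torsion or connectedness.
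\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Let $G$ be a connected noncompact semisimple Lie group with finite centre, and let $X=G/K$ be its symmetric space, with base point $o$. Fix a Cartan subspace $\fa$, a closed Weyl chamber $\fa^+$ with simple roots $\Pi$, and the corresponding minimal parabolic subgroup $B=MAN$. Let $W$ be the Weyl group and $w_0$ its longest element. We represent elements of $W$ in $K$. For $I\subset\Pi$, let $W_I$ be generated by the reflections $s_\alpha$, $\alpha\in I$, and put $P_I=BW_IB$. Let $\F=G/B$ be the space of chambers at infinity, with base point $\sigma_0$.

Fix a unit vector $\theta$ in the interior of $\fa^+$. The \emph{Finsler compactification} $\Xb$ is the horofunction compactification of $X$ for the $G$-invariant, possibly asymmetric, distance $d$ with
\begin{equation}\label{eq:d}
d(o,e^Ho)=\langle\theta,H\rangle\qquad(H\in\fa^+).
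\end{equation}
Each $\xi\in\Xb$ determines a nonempty compact set $R(\xi)\subset\F$; see Lemma~\ref{lem:horo}. For $\xi\in X$ it is all of $\F$. For a boundary point it is the set of chambers containing a certain simplex of the Tits building.

Fix $J\subsetneq\Pi$ and put $P=P_J$. This is the choice of a face $\tau_{mod}$ in \cite{KL}. A \emph{thickening} is a subset $T\subsetneq W$ that is downward closed in the Bruhat order and satisfies $W_JT=T$.\footnote{The case $T=W$ is allowed in \cite{KL}. It is not balanced, and for infinite $\Gamma$ it removes the whole boundary, so Theorem~\ref{A} then only says that $\Gamma$ acts properly on $X$.} It is \emph{fat} if $W=T\cup w_0T$, and \emph{balanced} if this union is also disjoint. Put
\[
Z=\bigcup_{w\in T}Bw\sigma_0\subset\F,\qquad
\Th(gP)=\{\xi\in\Xb: R(\xi)\subset gZ\}.
\]
The set $Z$ is $P$-invariant, so this is well defined. It is the Finsler thickening $\Th^{Fins}$ of \cite{KL}.

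Call a sequence $a_n=e^{H_n}$ \emph{$P_I$-regular} if $H_n\in\fa^+$ and $\alpha(H_n)\to\infty$ for all $\alpha\in\Pi\setminus I$. A subgroup $\Gamma<G$ is \emph{$P$-regular} if every sequence of distinct elements of $\Gamma$ has Cartan decompositions
\begin{equation}\label{eq:cartan}
\gamma_n=k_na_nl_n^{-1},\qquad k_n,l_n\in K,\quad (a_n)\text{ $P$-regular}.
\end{equation}
Its \emph{limit set} $\Lambda\subset G/P$ consists of the accumulation points of all such sequences $(k_nP)$. When $-w_0J=J$, a $P$-regular subgroup is \emph{asymptotically embedded} if it is word hyperbolic, $\Lambda$ is equivariantly homeomorphic to its Gromov boundary $\partial\Gamma$, and any two distinct points of $\Lambda$ are antipodal, that is, of the form $gP,\ gw_0P$. This is one of the equivalent definitions of a $P$-Anosov subgroup, and the only one we use.

\begin{mainthm}[Kapovich--Leeb]\label{A}
Let $\Gamma<G$ be $P$-regular, let $T$ be a fat thickening, and put
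$\Omega=\Xb\setminus\bigcup_{\tau\in\Lambda}\Th(\tau)$.
\begin{enumerate}
\item[(i)] The set $\Omega$ is open and contains $X$, and $\Gamma$ acts properly discontinuously on it. The quotient $\Omega/\Gamma$ is a real-analytic orbifold with corners, with interior $X/\Gamma$.
\item[(ii)] If $\Gamma$ is asymptotically embedded and $T$ is balanced, then $\Omega/\Gamma$ is compact.
\end{enumerate}
\end{mainthm}

This is Theorem 1.4 of \cite{KL}. It contains the theorem of \S11.3 there, which the authors call their main result.

\subsection*{Previous proofs}

The only proof of the full theorem known to me is the original one. It describes $\Xb$ in \cite[\S\S5--7]{KL}. It obtains proper discontinuity in \S\S8--9, through limit maps of pure sequences and generic relative positions. Cocompactness, in \S\S10--11, is proved homologically, starting from an idea of Guichard and Wienhard \cite{GW}. One collapses the thickenings, passes to a torsion-free subgroup and attaches a compactified Rips complex. One then builds a closed manifold with fundamental group $\Gamma$ and follows a Thom class through the \v Cech cohomology of bundles over it.

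Other methods give related results. Kapovich, Leeb and Porti \cite{KLP} proved the analogue for flag manifolds, using expansion transverse to the thickenings. Guichard, Kassel and Wienhard \cite{GKW} obtained compactifications modelled on the maximal Satake compactification for special $P$, and on generalized Satake compactifications in general. Davalo and Riestenberg \cite{DR} proved cocompactness in horofunction compactifications with Dirichlet domains, for their $\omega$-undistorted subgroups and the associated metric thickenings. Haettel, Schilling, Walsh and Wienhard \cite{HSWW} realized all generalized Satake compactifications by horofunctions.

\subsection*{What is new}

The main simplification is the following theorem and its elementary proof, which replace \S\S10--11 of \cite{KL} in the proof of Theorem~\ref{A}.

\begin{mainthm}\label{B}
Let a word hyperbolic group $\Gamma$ act by homeomorphisms on a compact metrizable space $Y$. Let $L\subset Y$ be closed and invariant, and let $\pi\colon L\to\partial\Gamma$ be a continuous equivariant surjection, with fibres $L_\lambda$. Suppose that every sequence of distinct elements of $\Gamma$ has a subsequence $(\gamma_n)$ for which there are $\lambda_-,\lambda_+\in\partial\Gamma$ such that
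\begin{itemize}
\item[$(*)$] for every sequence $(z_n)$ in $Y$, every accumulation point $(z,z')$ of $(z_n,\gamma_nz_n)$ satisfies $z\in L_{\lambda_-}$ or $z'\in L_{\lambda_+}$.
\end{itemize}
Then some compact subset of $Y\setminus L$ meets every $\Gamma$-orbit in $Y\setminus L$.
\end{mainthm}

\begin{maincor}\label{C}
Let a word hyperbolic group $\Gamma$ act as a convergence group on a compact metrizable space $Y$. If $L\subset Y$ is an invariant compact set equivariantly homeomorphic to $\partial\Gamma$, then $(Y\setminus L)/\Gamma$ is compact.
\end{maincor}

This answers the question of Ha\"issinsky and Tukia (\cite[p.~77]{Tukia}, \cite[\S10.2]{KL}). Kapovich and Leeb proved it when $\Gamma$ is virtually torsion-free and $Y\setminus L$ has finitely many path components. I know of no earlier proof of the general case. See \cite{GP} for a related result on subgroups of relatively hyperbolic groups. The setting of Theorem~\ref{B} resembles Weisman's extended convergence actions \cite{Weisman}.

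The second simplification concerns proper discontinuity. Following Furstenberg and Moore \cite{Furstenberg,Moore}, we attach to each $\xi\in\Xb$ a probability measure on $\F$. A zero--one law then carries the dynamics from $\F$ to $\Xb$ in a few lines, for all strata at once (Proposition~\ref{prop:dyn}).

No result of \cite{KL} or of the theory of Anosov subgroups is assumed. In particular, we compute the horofunctions directly. We quote only classical facts, which are stated below as (H1)--(H4), (L1)--(L3) and (S). Fact (S), on the Satake compactification, is needed only for the corner structure.

\section{Cocompactness}

Fix a finite generating set of the hyperbolic group $\Gamma$. Write $|\gamma|$ for word length and $(s\cdot\gamma)=\frac12(|s|+|\gamma|-|s^{-1}\gamma|)$ for the Gromov product. The group acts on the compact metrizable space $\Gb=\Gamma\cup\partial\Gamma$. We use these standard facts \cite[III.H.3]{BH}, \cite{Bowditch}.

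\begin{itemize}
\item[(H1)] If sequences $(s_m)$ and $(\gamma_n)$ in $\Gamma$ converge to different points of $\Gb$, then $\sup_{m,n}(s_m\cdot\gamma_n)<\infty$.
\item[(H2)] Distinct points $p\in\Gb$ and $\lambda\in\partial\Gamma$ are joined by a geodesic ray or line in the Cayley graph. The set $C\subset\Gb\times\partial\Gamma$ of pairs joined by a geodesic through the identity $e$ is compact, by Arzel\`a--Ascoli. It contains no pair $(\lambda,\lambda)$.
\item[(H3)] If $\gamma_n\to\lambda\in\partial\Gamma$ and $\gamma_n^{-1}\to\lambda'$, then $\gamma_n\eta\to\lambda$ for all $\eta\in\partial\Gamma\setminus\{\lambda'\}$.
\item[(H4)] If $\Gamma$ is infinite, then either $\partial\Gamma$ is infinite, or it consists of two points, both fixed by some element $t$ of infinite order.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{B}]
There is nothing to prove if $\Gamma$ is finite. Suppose first that $\partial\Gamma$ is infinite. Consider two subsets of $\Gb\times Y$:
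\[
E=\{(\pi(y),y):y\in L\},\qquad
D=(\{e\}\times Y)\cup\{(p,y):y\in L,\ (p,\pi(y))\in C\}.
\]
By (H2) they are compact and disjoint. Choose an open set $U\supset D$ with $\overline U\cap E=\emptyset$. For $z\in Y\setminus L$ put
\[
S(z)=\{\gamma\in\Gamma:(\gamma,\gamma z)\in U\}.
\]
This set contains $e$.

\smallskip
\emph{Step 1: $S(z)$ is finite.} Otherwise there are distinct $\gamma_n$ with $(\gamma_n,\gamma_nz)\to(\lambda,z')\in\overline U$, where $\lambda\in\partial\Gamma$. We may assume that $(*)$ holds and that $\gamma_n^{-1}\to\lambda'$. Since $z\notin L$, we have $z'\in L_{\lambda_+}$. Choose $y\in L$ with $\pi(y)\notin\{\lambda_-,\lambda'\}$. By $(*)$, the sequence $\gamma_ny$ accumulates only in $L_{\lambda_+}$. By (H3), $\pi(\gamma_ny)\to\lambda$. Hence $\lambda_+=\lambda$, so $(\lambda,z')\in E$, a contradiction.

\smallskip
\emph{Step 2: choose a longest element $\gamma_z$ of $S(z)$.} We claim that the closure of $\{\gamma_zz:z\in Y\setminus L\}$ is disjoint from $L$. This closure is then the required compact set.

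If the claim fails, there are $z_n\in Y\setminus L$ such that, with $\gamma_n=\gamma_{z_n}$,
\[
(\gamma_n,\gamma_nz_n)\to(p,y)\in\overline U,\qquad y\in L.
\]
Since $(p,y)\notin E$, we have $p\ne\pi(y)$. Take a geodesic from $p$ to $\pi(y)$, and vertices $s_m$ on it that tend to $\pi(y)$. By (H1), $c=\sup_{m,n}(s_m\cdot\gamma_n)$ is finite. Fix $s=s_m$ with $|s|>2c$. Then for all $n$,
\[
|s^{-1}\gamma_n|=|\gamma_n|+|s|-2(s\cdot\gamma_n)>|\gamma_n|.
\]
The translate of our geodesic by $s^{-1}$ passes through $e$, so $(s^{-1}p,s^{-1}y)\in D\subset U$. Since $U$ is open, $s^{-1}\gamma_n\in S(z_n)$ for large $n$. This contradicts the choice of $\gamma_n$ as a longest element.

\smallskip
It remains to treat the case where $\partial\Gamma$ has two points. Take $t$ as in (H4), and powers $\gamma_n$ of $t$ that satisfy $(*)$. Both fibres of $\pi$ are nonempty, closed and $t$-invariant. Hence $\lambda_-\ne\lambda_+$, for otherwise a constant sequence in the other fibre would violate $(*)$. Choose disjoint open sets $U_\pm\supset L_{\lambda_\pm}$ so small that $tU_\pm\cap U_\mp=\emptyset$.

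Let $z\notin L$. Applying $(*)$ to $z_n=z$ and to $z_n=\gamma_n^{-1}z$ shows that the orbit $(t^jz)_{j\in\mathbb Z}$ visits both $U_+$ and $U_-$. It cannot pass between them in one step. So it meets the compact set $Y\setminus(U_+\cup U_-)\subset Y\setminus L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
We may assume that $\Gamma$ is infinite, so $|L|\ge2$. By the definition of a convergence action, every sequence of distinct elements has a subsequence $(\gamma_n)$ and points $y_\pm\in Y$ with $\gamma_n\to y_+$ locally uniformly on $Y\setminus\{y_-\}$. It follows that $\gamma_n^{-1}\to y_-$ on $Y\setminus\{y_+\}$. Evaluating at points of $L$ gives $y_\pm\in L$. Thus $(*)$ holds for the given homeomorphism $\pi\colon L\to\partial\Gamma$, with $\lambda_\pm=\pi(y_\pm)$.
\end{proof}

\section{Horofunctions and measures}

For $I\subset\Pi$, let $A_I=\exp\bigcap_{\alpha\in I}\ker\alpha$, let $G_I$ be its centralizer in $G$, and put $K_I=K\cap G_I$. Let $N_I$ be the unipotent radical of $P_I=N_IG_I$, and let $N_I^-$ be its opposite. Put
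\[
N^-=N_\emptyset^-,\qquad U_I=N^-\cap G_I,\qquad Q_I=K_IA_IN_I,\qquad R_I=P_I\sigma_0=K_I\sigma_0 .
\]
Thus $Q_\Pi=K$, $R_\Pi=\F$ and $R_\emptyset=\{\sigma_0\}$. We use the following structure theory \cite[Ch.~VII]{Knapp}.

\begin{itemize}
\item[(L1)] We have $G=P_IK$, $G_I=K_IAK_I$ and $N^-=N_I^-U_I$, and $W_I$ is represented in $K_I$. Multiplication $N_I^-\times P_I\to G$ is an open embedding. The subgroup $A_IN_I\subset B$ is normal in $P_I$, so it fixes $R_I$ pointwise.
\item[(L2)] (Bruhat decomposition.) We have $\F=\bigsqcup_wBw\sigma_0=\bigsqcup_wN^-w\sigma_0$, and $s_\alpha BwB\subset BwB\cup Bs_\alpha wB$. The closure of $Bw\sigma_0$ is $\bigcup_{v\le w}Bv\sigma_0$ \cite[\S3]{BT}, and $w\mapsto w_0w$ reverses the Bruhat order. The big cells $U_I\sigma_0\subset R_I$ and $N_I^-P_I/P_I\subset G/P_I$ are dense, and their complements are Lebesgue null.
\item[(L3)] We have $\langle\Ad(k)\theta,H\rangle\le\langle\theta,H\rangle$ for $k\in K$ and $H\in\fa^+$. This is the easy half of the linear convexity theorem \cite{Kostant}.
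\end{itemize}

Every root of $N_I$ involves a simple root outside $I$. So for a $P_I$-regular sequence $(a_n)$,
\begin{equation}\label{eq:contract}
a_n^{-1}ua_n\to e\quad(u\in N_I),\qquad a_nva_n^{-1}\to e\quad(v\in N_I^-),
\end{equation}
uniformly on compact sets. Call a $P_I$-regular sequence in $A_I$ an \emph{$I$-sequence}. Every sequence in $X$ has a subsequence of the form
\begin{equation}\label{eq:extract}
g_na_no,\qquad\text{where $g_n\to g$ in $G$ and $(a_n)$ is an $I$-sequence for some $I$.}
\end{equation}
Indeed, write it as $k_ne^{H_n}o$ with $k_n\in K$ and $H_n\in\fa^+$. Extract so that $k_n$ converges and each $\alpha(H_n)$ converges in $[0,\infty]$. Let $I$ consist of the simple roots with finite limit, and move these coordinates of $H_n$ into $g_n$.

\subsection*{Horofunctions}

Write $|xy|$ for the Riemannian distance. For $\sigma=g\sigma_0$, let $\theta_\sigma$ be the ideal endpoint of the ray $ge^{t\theta}o$. Since $\theta$ is regular, $\theta_\sigma$ determines $\sigma$. Put $b_\sigma(x,y)=\beta(x)-\beta(y)$, where $\beta$ is a Riemannian Busemann function at $\theta_\sigma$. This is continuous and $G$-invariant in $(\sigma,x,y)$. We have $b_\sigma(x,y)\le|xy|$, with equality exactly when $y$ lies on the ray from $x$ to $\theta_\sigma$. Moreover,
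\begin{equation}\label{eq:bus}
b_\sigma(x,ue^Hx)=\langle\theta,H\rangle\qquad(\sigma\in R_I,\ x\in X,\ u\in N_I,\ e^H\in A_I).
\end{equation}
For $\sigma=\sigma_0$ this is the usual formula in Iwasawa coordinates. The general case follows by conjugating with $K_I$.

The derivative of $t\mapsto b_\sigma(o,e^{tH}o)$ is $\langle\Ad(k)\theta,H\rangle$, where $k\in K$ satisfies $k\sigma_0=e^{-tH}\sigma$. So by (L3) and \eqref{eq:bus}, the distance \eqref{eq:d} is
\[
d(x,y)=\max_{\sigma\in\F}b_\sigma(x,y),
\]
which is how it is defined in \cite{KL}. It is $1$-Lipschitz in each variable. By definition, $\Xb$ is the closure of the image of $y\mapsto[d(\cdot,y)]$ in the space of continuous functions on $X$ modulo constants, with locally uniform convergence. By Arzel\`a--Ascoli it is a compact metrizable $G$-space. Put
\[
h_I(x)=\max_{\sigma\in R_I}b_\sigma(x,o),\qquad \xi_I=[h_I].
\]
Then $\xi_\Pi$ is the point $o$. The translate $g\xi_I$ is represented by $\max_{\sigma\in gR_I}b_\sigma(\cdot,go)$. These are the mixed Busemann functions of \cite{KL}. As there, we use $N_I$ to compute limits.

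\begin{lemma}\label{lem:horo}
\begin{enumerate}
\item[(a)] For every $I$-sequence, $a_no\to\xi_I$. Hence $\Xb=\bigcup_IG\xi_I$.
\item[(b)] The set $R(g\xi_I):=gR_I$ depends only on the point $g\xi_I$.
\item[(c)] The orbits $G\xi_I$ are distinct, and the stabilizer of $\xi_I$ is $Q_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h_I$ is $K_I$-invariant. By \eqref{eq:bus} it is $N_I$-invariant, and $A_I$ changes it by constants. So $Q_I$ fixes $\xi_I$.

(a) Let $a_n=e^{H_n}$ and $x\in X$. By (L1) we can write $x=ux'$ and $x'=ke^{-H}o$, with $u\in N_I$, $k\in K_I$ and $\alpha(H)\ge0$ for $\alpha\in I$. For large $n$ we have $H+H_n\in\fa^+$. Since $k$ commutes with $a_n$, it follows that
\[
d(x',a_no)=\langle\theta,H+H_n\rangle=b_{k\sigma_0}(x',a_no).
\]
So the maximum defining $d(x',a_no)$ is attained on $R_I$. By \eqref{eq:bus},
\[
d(x',a_no)=h_I(x')+\langle\theta,H_n\rangle=h_I(x)+d(o,a_no).
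\]
Finally, $d(x,a_no)=d(x',u^{-1}a_no)=d(x',a_no)+o(1)$ by \eqref{eq:contract}. Thus $d(\cdot,a_no)-d(o,a_no)\to h_I$ pointwise. The functions are $1$-Lipschitz, so the convergence is locally uniform. The second assertion follows from \eqref{eq:extract}.

(b) Let $p=go$ and $h=\max_{\sigma\in gR_I}b_\sigma(\cdot,p)$. Call $\sigma\in\F$ \emph{steep} if $h(x)-h(y)=|xy|$ for some $x\ne y$ with $y$ on the ray from $x$ to $\theta_\sigma$. This notion depends only on $[h]$. We show that the steep chambers are exactly those in $gR_I$.

If $\sigma\in gR_I$, choose $x\neq p$ with $p$ on the ray from $x$ to $\theta_\sigma$. Then $|xp|\ge h(x)-h(p)\ge b_\sigma(x,p)=|xp|$, so $\sigma$ is steep. Conversely, let $\sigma$ be steep, with $x,y$ as above. Choose $\sigma'\in gR_I$ with $h(x)=b_{\sigma'}(x,p)$. Then $b_{\sigma'}(x,y)\ge h(x)-h(y)=|xy|$. So the ray from $x$ through $y$ ends at $\theta_{\sigma'}$, and $\sigma=\sigma'$.

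(c) Suppose that $g\xi_I=\xi_{I'}$. By (b), $gP_I=P_{I'}$ as subsets of $G$, so $g\in P_I$ and $I=I'$. Since $P_I=N_IK_IAK_I$, it remains to show that an element $e^H\in A$ fixing $\xi_I$ lies in $A_I$. For such an element, $h_I(e^Hx)-h_I(x)$ is constant in $x$. Compare $x=o$ with $x=e^{-H}o$, and use the chambers $w\sigma_0,w'\sigma_0\in R_I$ to get
\[
0=h_I(e^{-H}o)+h_I(e^Ho)\ge\langle w\theta,H\rangle-\langle w'\theta,H\rangle\qquad(w,w'\in W_I).
\]
So $H$ is orthogonal to $\theta-s_\alpha\theta$ for each $\alpha\in I$. This vector is normal to $\ker\alpha$, and it is nonzero because $\theta$ is regular. Hence $\alpha(H)=0$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $Y$ be a compact metrizable $G$-space with points $y_I$, $I\subset\Pi$. Suppose that $Q_I$ fixes $y_I$, and that $a_ny_\Pi\to y_I$ for every $I$-sequence. Then $g\xi_I\mapsto gy_I$ is a continuous equivariant map $\Xb\to Y$.
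\end{lemma}

\begin{proof}
The map is well defined by Lemma~\ref{lem:horo}(c). By Lemma~\ref{lem:horo}(a) and \eqref{eq:extract}, its graph is the closure of the orbit $G\cdot(o,y_\Pi)$. A map into a compact space with closed graph is continuous.
\end{proof}

We apply this lemma twice. The first target is the maximal Satake compactification $X^S$, whose classical description is as follows.

\begin{itemize}
\item[(S)] There are points $y_I\in X^S$, with $y_\Pi=o$, such that $a_no\to y_I$ for every $I$-sequence. The orbits $Gy_I$ partition $X^S$, and $y_I$ has stabilizer $Q_I$ \cite{Satake}, \cite[\S I.4]{BJ}. The space $X^S$ is a compact real-analytic manifold with corners, with interior $X$. The group $G$ acts analytically, and its orbits are the strata \cite{Oshima,BJ}.
\end{itemize}

\begin{cor}\label{cor:satake}
The identity of $X$ extends to an equivariant homeomorphism $\Xb\to X^S$.
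\end{cor}

\begin{proof}
Lemma~\ref{lem:ext} gives a continuous map. It is bijective by Lemma~\ref{lem:horo}(c) and (S).
\end{proof}

As in \cite{KL}, we give $\Xb$ the analytic structure of $X^S$. Since $X^S$ does not depend on $\theta$ and is a closed ball \cite{Ji}, the corollary also recovers Theorem 1.1 of \cite{KL}.

\subsection*{Measures}

The second target is the space $\Prob(\F)$ of probability measures on $\F$, with the weak-$*$ topology. The construction is that of Furstenberg and Moore.

\begin{cor}\label{cor:meas}
There is a continuous equivariant map $\Xb\to\Prob(\F)$, $\xi\mapsto m_\xi$, such that $m_\xi$ is a smooth positive measure on the submanifold $R(\xi)$.
\end{cor}

\begin{proof}
Let $m_I$ be the unique $K_I$-invariant probability measure on $R_I$. It is $Q_I$-invariant by (L1). Let $(a_n)$ be an $I$-sequence. Almost every $\sigma\in\F$ lies in $N^-\sigma_0$, so it has the form $v\sigma'$ with $v\in N_I^-$ and $\sigma'\in R_I$. Then $a_n\sigma=(a_nva_n^{-1})\sigma'\to\sigma'$. By dominated convergence, $a_nm_\Pi$ converges to a probability measure on $R_I$. The limit is $K_I$-invariant because $a_n$ commutes with $K_I$. So it equals $m_I$, and Lemma~\ref{lem:ext} applies.
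\end{proof}

\section{Dynamics of thickenings}

Alongside $Z$, consider
\[
Z^-=\bigcup_{w\notin T}N^-w\sigma_0=w_0\bigcup_{v\in w_0(W\setminus T)}Bv\sigma_0 .
\]
By (L2), both sets are closed, and $Z$ is $P$-invariant. Since $w_0Z=\bigcup_{w\in w_0T}N^-w\sigma_0$,
\begin{equation}\label{eq:fat}
Z^-\subset w_0Z\ \text{ if $T$ is fat},\qquad Z^-=w_0Z\ \text{ if $T$ is balanced}.
\end{equation}
For every $T$ we have
\begin{equation}\label{eq:disjoint}
Z\cap Z^-=\emptyset .
\end{equation}
Indeed, if $vw\sigma_0\in Z$ with $v\in N^-$, then $w\sigma_0=\lim_{t\to+\infty}e^{t\theta}vw\sigma_0$ lies in $Z$, so $w\in T$.

\begin{lemma}[Zero--one law]\label{lem:01}
If $m_\xi(Z)>0$, then $R(\xi)\subset Z$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, $\xi=bwp\,\xi_I$ with $b\in B$, $w\in W$ and $p\in P_I$. Since $Z$ is $B$-invariant, we may assume $b=e$, so that $R(\xi)=wR_I$. We may also take $w$ longest in $wW_I$. Then $w$ sends $I$ to negative roots, so $wU_Iw^{-1}\subset N$.

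Thus the big cell $wU_I\sigma_0$ of $R(\xi)$ lies in the single $B$-orbit $Bw\sigma_0$. It has full $m_\xi$-measure, so it meets $Z$, and therefore it lies in $Z$. It is dense in $R(\xi)$, and $Z$ is closed.
\end{proof}

\begin{prop}\label{prop:dyn}
Let $(a_n)$ be $P$-regular. If $\xi_n\to\xi$ and $a_n\xi_n\to\xi'$ in $\Xb$, then $R(\xi)\subset Z^-$ or $R(\xi')\subset Z$.
\end{prop}

\begin{proof}
We first treat $\F$, by the argument of \cite[Prop.~6.5]{KLP} written in coordinates. Suppose that $\sigma_n\to\sigma\notin Z^-$. Then $\sigma=vw\sigma_0$ with $v\in N^-$ and $w\in T$. Write $\sigma_n=g_nw\sigma_0$ with $g_n\to v$ in $G$. By (L1), for large $n$ we have $g_n=v_np_n$, with $v_n$ bounded in $N_J^-$ and $p_n\in P$. Since $Z$ is $P$-invariant,
\[
a_n\sigma_n\in(a_nv_na_n^{-1})Z .
\]
By \eqref{eq:contract}, the sequence $a_n\sigma_n$ accumulates only in $Z$. Hence $a_n$ eventually maps any given compact subset of $\F\setminus Z^-$ into any given neighbourhood of $Z$.

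Now suppose that $R(\xi)\not\subset Z^-$. Choose an open set $V\subset\F$ that meets $R(\xi)$ and has $\overline V\cap Z^-=\emptyset$. Then $m_\xi(V)>0$. If $Z'$ is a closed neighbourhood of $Z$, then $a_nV\subset Z'$ for large $n$. By weak-$*$ convergence,
\[
m_{\xi'}(Z')\ \ge\ \limsup_n\,(a_nm_{\xi_n})(Z')\ \ge\ \liminf_n\,m_{\xi_n}(V)\ \ge\ m_\xi(V).
\]
Shrinking $Z'$ to $Z$ gives $m_{\xi'}(Z)>0$. By Lemma~\ref{lem:01}, $R(\xi')\subset Z$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\emph{The domain.} We first check that $\Lambda$ is closed and $\Gamma$-invariant, using the description of limit sets in \cite{Benoist}. Let $\nu$ be the $K$-invariant probability measure on $G/P$. For a sequence \eqref{eq:cartan} with $k_n\to k$, (L2) and \eqref{eq:contract} give $\gamma_n\nu=k_na_n\nu\to\delta_{kP}$. So $\Lambda=\{\tau:\delta_\tau\in\overline{\Gamma\nu}\}$, which is closed and invariant.

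The set $\Th(P)=\{\xi:m_\xi(Z)=1\}$ is closed, because $Z$ is closed and $m_\xi$ is continuous in $\xi$. Hence
\begin{equation}\label{eq:closed}
\{(\tau,\xi)\in G/P\times\Xb:\xi\in\Th(\tau)\}=K\cdot\bigl(\{P\}\times\Th(P)\bigr)
\end{equation}
is compact. So $L=\bigcup_{\tau\in\Lambda}\Th(\tau)$ is compact and $\Gamma$-invariant. It is disjoint from $X$ because $Z\ne\F$. Thus $\Omega=\Xb\setminus L$ is open, invariant and contains $X$.

\medskip
\emph{Part (i).} Take a sequence of distinct elements $\gamma_n=k_na_nl_n^{-1}$ as in \eqref{eq:cartan}, and extract so that $k_n\to k$ and $l_n\to l$. Then $\tau_+=kP$ lies in $\Lambda$. So does $\tau_-=lw_0P$, since
\[
\gamma_n^{-1}=(l_nw_0)(w_0^{-1}a_n^{-1}w_0)(k_nw_0)^{-1}
\]
is a Cartan decomposition. Let $(\xi,\xi')$ be an accumulation point of a sequence $(\xi_n,\gamma_n\xi_n)$ in $\Xb\times\Xb$. Along a subsequence, $l_n^{-1}\xi_n\to l^{-1}\xi$ and $a_nl_n^{-1}\xi_n\to k^{-1}\xi'$. By Proposition~\ref{prop:dyn} and \eqref{eq:fat}, either $R(\xi)\subset lZ^-\subset lw_0Z$ or $R(\xi')\subset kZ$. That is,
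\begin{equation}\label{eq:star}
\xi\in\Th(\tau_-)\quad\text{or}\quad\xi'\in\Th(\tau_+).
\end{equation}
In particular, $\xi$ and $\xi'$ cannot both lie in $\Omega$. So each compact subset of $\Omega$ meets its $\gamma$-translate for only finitely many $\gamma\in\Gamma$, which is proper discontinuity.

By Corollary~\ref{cor:satake}, $\Omega$ is a real-analytic manifold with corners, with interior $X$, on which $\Gamma$ acts analytically. Its quotient is therefore a real-analytic orbifold with corners, with interior $X/\Gamma$.

\medskip
\emph{Part (ii).} Two distinct points of $\Lambda$ have the form $gP$ and $gw_0P$. Since $T$ is balanced, \eqref{eq:fat} and \eqref{eq:disjoint} give $gZ\cap gw_0Z=\emptyset$. So the sets $\Th(\tau)$, $\tau\in\Lambda$, are pairwise disjoint. They are nonempty, because $e\in T$ and hence $\xi_\emptyset\in\Th(P)$.

Sending $\Th(\tau)$ to $\tau$ therefore defines an equivariant surjection $\pi\colon L\to\Lambda\cong\partial\Gamma$. Its graph is closed by \eqref{eq:closed}, so it is continuous. Statement \eqref{eq:star} is exactly hypothesis $(*)$ for $Y=\Xb$. By Theorem~\ref{B}, $\Omega/\Gamma$ is compact. \qed

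\begin{thebibliography}{99}\small

\bibitem{Benoist} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem{BJ} A. Borel and L. Ji, \emph{Compactifications of symmetric and locally symmetric spaces}, Birkh\"auser, 2006.

\bibitem{BT} A. Borel and J. Tits, \emph{Compl\'ements \`a l'article ``Groupes r\'eductifs''}, Publ. Math. IH\'ES 41 (1972), 253--276.

\bibitem{Bowditch} B. Bowditch, \emph{Convergence groups and configuration spaces}, in Geometric group theory down under, de Gruyter, 1999, 23--54.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{DR} C. Davalo and J. M. Riestenberg, \emph{Dirichlet domains for Anosov subgroups}, arXiv:2402.06408.

\bibitem{Furstenberg} H. Furstenberg, \emph{A Poisson formula for semi-simple Lie groups}, Ann. of Math. 77 (1963), 335--386.

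\bibitem{GP} V. Gerasimov and L. Potyagailo, \emph{Quasiconvexity in the relatively hyperbolic groups}, arXiv:1103.1211.

\bibitem{GKW} O. Guichard, F. Kassel and A. Wienhard, \emph{Tameness of Riemannian locally symmetric spaces arising from Anosov representations}, arXiv:1508.04759.

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012), 357--438.

\bibitem{HSWW} T. Haettel, A.-S. Schilling, C. Walsh and A. Wienhard, \emph{Horofunction compactifications of symmetric spaces}, arXiv:1705.05026.

\bibitem{Ji} L. Ji, \emph{Satake and Martin compactifications of symmetric spaces are topological balls}, Math. Res. Lett. 4 (1997), 79--89.

\bibitem{KL} M. Kapovich and B. Leeb, \emph{Finsler bordifications of symmetric and certain locally symmetric spaces}, Geom. Topol. 22 (2018), 2533--2646; arXiv:1505.03593. Numbering refers to the version of March 14, 2016.

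\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{Dynamics on flag manifolds: domains of proper discontinuity and cocompactness}, Geom. Topol. 22 (2018), 157--234; arXiv:1306.3837. Numbering as cited in \cite{KL}.

\bibitem{Knapp} A. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Kostant} B. Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 413--455.

\bibitem{Moore} C. C. Moore, \emph{Compactifications of symmetric spaces}, Amer. J. Math. 86 (1964), 201--218.

\bibitem{Oshima} T. Oshima, \emph{A realization of Riemannian symmetric spaces}, J. Math. Soc. Japan 30 (1978), 117--132.

\bibitem{Satake} I. Satake, \emph{On representations and compactifications of symmetric Riemannian spaces}, Ann. of Math. 71 (1960), 77--110.

\bibitem{Tukia} P. Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. 501 (1998), 71--98.

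\bibitem{Weisman} T. Weisman, \emph{An extended definition of Anosov representation for relatively hyperbolic groups}, arXiv:2205.07183.

\end{thebibliography}
\end{document}
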